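\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\title{Multiplicative Weights in Extensive-Form Games:\\
A Short Proof by Deleting One Decision Point at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normal form of an extensive-form game can be exponentially larger than the game tree. Farina, Lee, Luo, and Kroer (2022) proved that Optimistic Multiplicative Weights Update (OMWU) on that normal form can nevertheless be simulated exactly, in linear time per iteration. We give a short proof of their theorem from one observation: a bottom decision point can be deleted without changing the marginals of the remaining sequences, provided that the weight of its parent is multiplied by the total weight of its actions. The proof needs no strategy spaces of subtrees, product decompositions, derivatives, or regularizers. The same observation gives linear-time kernel evaluation and the bound on the number of pure strategies behind the regret guarantees.
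\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering\small
\begin{tabular}{p{4.1cm}p{5.1cm}p{5.7cm}}
\toprule
Approach & First step & Second step\\
\midrule
Kernels \newline \citep{FLLK22}
& Decompose the strategy set of each subtree into Cartesian products
& Prove a formula for ratios of kernels by splicing strategies\\[1mm]
Log-partition function \newline \citep{Bai22}
& Derive a recursion for sums over the strategies of each subtree
& Differentiate through the recursion\\[1mm]
Weight pushing \newline \citep{RW17}
& Rescale the weights and show that the distribution is preserved
& Identify the distribution with that of a local sampling process\\[1mm]
Dilated entropy \newline \citep{Ling18,Fan25}
& Identify the iterate with a regularized optimum
& Solve the regularized problem recursively\\
\midrule
\textbf{Deletion} (this paper)
& Sum out one decision point (Lemma~\ref{lem:delete})
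& Repeat\\
\bottomrule
\end{tabular}
\caption{Arguments that compute the mean of an exponential-weights distribution over pure strategies, or over the analogous paths and multipaths in a graph.}
\label{tab:proofs}
\end{table}

Learning in \emph{normal-form games} (NFGs) comes with strong guarantees. If all players run OMWU, then the sum of their regrets is bounded \citep{Syrgkanis15}, each player's regret is polylogarithmic in the horizon \citep{DFG21}, and in two-player zero-sum games the iterates converge \citep{Wei21,Orabona26}.

An \emph{extensive-form game} (EFG) becomes an NFG once each pure strategy is regarded as an action, but there may be exponentially many such actions. \citet{FLLK22} showed that this is no obstacle for OMWU. Their \emph{Kernelized OMWU} (KOMWU) produces the exact mean of the OMWU distribution in time linear in the number of the player's sequences. The guarantees above therefore carry over to EFGs.

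In this paper we give a simpler proof of that result, which is their Theorem~5.4. The original proof and the later ones establish two separate facts (Table~\ref{tab:proofs}). Typically, one expresses a sum over all strategies of a subtree through the corresponding sums for its children, and the other recovers the marginals. We work instead at the bottom of the tree, where a decision point has no children and appears in a single constraint. Deleting it leaves a smaller instance of the same problem. One case distinction, on whether a strategy reaches that decision point, then gives both the normalizing constant and the marginals.

The complete proof consists of Proposition~\ref{prop:mass}, Lemma~\ref{lem:delete}, and Theorem~\ref{thm:main}, and it uses no outside result. It covers every perfect-recall game and all losses, predictions, and learning rates. We also recover the original paper's linear-time kernel evaluation, vertex count, and regret and convergence guarantees. For the last of these we quote, as its authors do, known theorems about NFGs.

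\medskip\noindent\textbf{Related work}\quad
Our contribution is the proof; the algorithm is known. The two passes below compute the same quantities as the implementation of \citet{FLLK22}, which \citet{Bai22} showed to coincide with mirror descent under the dilated entropy of \citet{Hoda10}. They are also a form of weight pushing \citep{Mohri09}, used for online learning on paths by \citet{TW03} and on multipaths by \citet{RW17}. These works are the closest to ours. \citet{Ling18} had earlier connected dilated entropy to logit responses in the reduced normal form, and \citet{Fan25} proved the corresponding equivalence for directed acyclic graphs. \citet{Fan24} analyzed the regret of dilated entropy directly, and \citet{Soleymani26} proved a matching lower bound.

Two of the ideas we use are borrowed. Summing out one variable and absorbing the sum into its neighbor is variable elimination, a standard method for graphical models \citep{ZP94,Dechter99}. Building a strategy space by appending one simplex at a time is the scaled-extension viewpoint of \citet{FLFS19}. We are not aware of an earlier proof of the simulation theorem along these lines.

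\section{Preliminaries}

\subsection{Online Learning and Multiplicative Weights}

Let $\mathcal V\subseteq\{0,1\}^d$ be nonempty. At time $t=1,2,\dots$, a learner receives a prediction $\bm m^{(t)}\in\R^d$, plays a point $\bm x^{(t)}$ in the convex hull of $\mathcal V$, and observes a loss $\bm\ell^{(t)}\in\R^d$. Its regret is
\[
R^T:=\sum_{t=1}^T\langle\bm\ell^{(t)},\bm x^{(t)}\rangle-\min_{\bm v\in\mathcal V}\sum_{t=1}^T\langle\bm\ell^{(t)},\bm v\rangle .
\]
Set $\bm\ell^{(0)}=\bm m^{(0)}=\bm 0$ and $\bm w^{(t)}:=\bm\ell^{(t-1)}-\bm m^{(t-1)}+\bm m^{(t)}$. Given learning rates $\eta^{(t)}>0$, \emph{Vertex OMWU} starts from the uniform distribution $\bm\lambda^{(0)}$ on $\mathcal V$ and computes
\begin{equation}\label{eq:omwu}
\bm\lambda^{(t)}[\bm v]\ \propto\ \bm\lambda^{(t-1)}[\bm v]\,e^{-\eta^{(t)}\langle\bm w^{(t)},\bm v\rangle},
\qquad
\bm x^{(t)}:=\sum_{\bm v\in\mathcal V}\bm\lambda^{(t)}[\bm v]\,\bm v .
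\end{equation}
Ordinary OMWU is the case in which $\mathcal V$ is the standard basis. Zero predictions give the non-optimistic algorithm. As in the original theorem, running times count arithmetic operations and exponentials at unit cost.

\subsection{Normal-Form Games}\label{sec:nfg}

Consider an $m$-player NFG with payoffs in $[0,1]$, in which player $i$ has $N_i\ge2$ actions. In the \emph{canonical setup}, each player's loss is minus the gradient of their expected payoff with respect to their own strategy, and the prediction is the previous loss. We recall four facts about OMWU with a constant learning rate $\eta$ in this setup. They are needed only for Theorem~\ref{thm:regret}.

\begin{property}[\citealp{Syrgkanis15}]\label{p:one}
However the others play, a player $i$ who runs OMWU has $R_i^T\le(\log N_i)/\eta+\eta T$.
\end{property}

\begin{property}[\citealp{DFG21}]\label{p:two}
There are universal constants $C,C'>1$ such that, if all players run OMWU with $\eta\le1/(Cm\log^4T)$, then $R_i^T\le(\log N_i)/\eta+C'\log T$ for every $i$.
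\end{property}

\begin{property}[\citealp{Syrgkanis15}]\label{p:three}
If all players run OMWU with $\eta\le1/(\sqrt8(m-1))$, then $\sum_iR_i^T=\cO(\frac m\eta\max_i\log N_i)$.
\end{property}

\begin{property}\label{p:four}
Suppose that the game is two-player zero-sum, up to a shift of the payoffs, and that both players run OMWU. For small enough $\eta$, the iterates converge to a Nash equilibrium \citep{Orabona26}. If the equilibrium $(\bm\lambda_1^*,\bm\lambda_2^*)$ is unique and $\eta\le1/8$, then $\sum_iD_{\mathrm{KL}}(\bm\lambda_i^*\,\|\,\bm\lambda_i^{(t)})\le c(1+c')^{-t}$, where $c,c'>0$ depend only on the game and $\eta$ \citep{Wei21}.
\end{property}

\section{Multiplicative Weights on 0/1 Polytopes}

For $\bm b\in\R^d$, the \emph{weight} of $\bm v\in\mathcal V$ is $\bm b^{\bm v}:=\prod_{k:\,\bm v[k]=1}\bm b[k]$. Define
\[
Z(\bm b):=\sum_{\bm v\in\mathcal V}\bm b^{\bm v},
\qquad
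\bm\mu(\bm b):=\sum_{\bm v\in\mathcal V}\bm b^{\bm v}\,\bm v .
\]
We call $\bm\mu(\bm b)[k]$ the \emph{mass} of coordinate $k$. It is the total weight of the vertices that use $k$.

The kernel of \citet{FLLK22} is $K(\bm x,\bm y):=Z(\bm x\odot\bm y)$, where $\odot$ is the entrywise product. Let $\bar{\bm e}_k$ be the all-ones vector $\bm1$ with its $k$th entry set to zero. At time $t$, KOMWU outputs the vector with entries $1-K(\bm b^{(t)},\bar{\bm e}_k)/K(\bm b^{(t)},\bm1)$, where
\[
\bm b^{(t)}[k]:=\exp\Big\{-\sum_{\tau=1}^t\eta^{(\tau)}\bm w^{(\tau)}[k]\Big\}.
\]
The following is their reduction, restated in terms of masses.

\begin{proposition}\label{prop:mass}
Vertex OMWU and KOMWU both output $\bm\mu(\bm b^{(t)})/Z(\bm b^{(t)})$ at time $t$.
\end{proposition}
\begin{proof}
Unrolling \eqref{eq:omwu} gives $\bm\lambda^{(t)}[\bm v]\propto(\bm b^{(t)})^{\bm v}$, which proves the claim for Vertex OMWU. For KOMWU, note that $K(\bm b,\bm1)=Z(\bm b)$ and $K(\bm b,\bar{\bm e}_k)=Z(\bm b)-\bm\mu(\bm b)[k]$, since setting $\bm b[k]$ to zero removes the vertices that use $k$.
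\end{proof}

\section{Multiplicative Weights in Extensive-Form Games}

We now show that, for the pure strategies of an EFG, all masses can be computed in linear time.

\subsection{Preliminaries on Extensive-Form Games}

Fix a player in a perfect-recall EFG. The player has decision points $1,\dots,n$, and each decision point $j$ has a finite nonempty action set $A_j$. The set $\Sigma$ of \emph{sequences} consists of the empty sequence $\varnothing$ and the pairs $ja$ with $a\in A_j$. The \emph{parent} $p_j\in\Sigma$ is the player's last move before $j$, or $\varnothing$ if there is none. We number the decision points from the top down, so that $p_j$ is either $\varnothing$ or a sequence $j'a'$ with $j'<j$. One traversal of the tree produces such a numbering.

The sequence-form strategy space \citep{vS96} and the set of pure strategies are
\[
Q:=\Big\{\bm x\in\R_{\ge0}^\Sigma:\ \bm x[\varnothing]=1,\ \ \sum_{a\in A_j}\bm x[ja]=\bm x[p_j]\ \text{ for all }j\Big\},
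\qquad
\Pi:=Q\cap\{0,1\}^\Sigma .
\]
The elements of $\Pi$ are the player's actions in the (reduced) normal form, and they are the vertices of $Q$ (see Corollary~\ref{cor:extras}). From now on $\mathcal V=\Pi$. Every strategy uses $\varnothing$, so $Z(\bm b)=\bm\mu(\bm b)[\varnothing]$.

\subsection{Linear-time Implementation}

The last decision point has no children, so removing it and its sequences leaves a decision problem of the same kind.

\begin{lemma}[Deletion]\label{lem:delete}
Let $j$ be the last decision point, let $\bm b\in\R^\Sigma$, and put $S:=\sum_{a\in A_j}\bm b[ja]$. Delete $j$ and multiply $\bm b[p_j]$ by $S$. Then every remaining sequence keeps its mass. Moreover, the masses $\bm\mu$ before the deletion satisfy
\[
S\,\bm\mu[ja]=\bm b[ja]\,\bm\mu[p_j]\qquad\text{for all }a\in A_j .
\]
\end{lemma}
\begin{proof}
The coordinates $ja$ appear in only one of the equations defining $\Pi$, namely $\sum_a\bm\pi[ja]=\bm\pi[p_j]$. Hence $\Pi$ consists of the following extensions of the pure strategies $\bm\rho$ of the smaller problem. We write $\bm b^{\bm\rho}$ for the weight of $\bm\rho$ before $\bm b[p_j]$ is changed.
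\begin{itemize}
\item If $\bm\rho[p_j]=0$, then $\bm\rho$ has one extension, of weight $\bm b^{\bm\rho}$.
\item If $\bm\rho[p_j]=1$, then $\bm\rho$ has one extension for each $a\in A_j$, of weight $\bm b^{\bm\rho}\,\bm b[ja]$.
\end{itemize}
The extensions of $\bm\rho$ thus have total weight $\bm b^{\bm\rho}$ in the first case and $\bm b^{\bm\rho}S$ in the second. In both cases this is the new weight of $\bm\rho$, which proves the first claim. For the second, let $W$ be the sum of $\bm b^{\bm\rho}$ over all $\bm\rho$ with $\bm\rho[p_j]=1$. Then $\bm\mu[ja]=W\,\bm b[ja]$ and $\bm\mu[p_j]=WS$.
\end{proof}

Algorithm~\ref{alg:main} deletes all decision points and then puts them back.

\begin{algorithm}[ht]
\caption{Iteration $t$ of OMWU on the normal form of an EFG (initially $\bm s=\bm0\in\R^\Sigma$)}
\label{alg:main}
\DontPrintSemicolon
$\bm s\gets\bm s+\eta^{(t)}\bm w^{(t)}$, and $\bm z[\sigma]\gets e^{-\bm s[\sigma]}$ for all $\sigma\in\Sigma$\tcp*{now $\bm z=\bm b^{(t)}$}
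\For(\tcp*[f]{first pass}){$j=n,\dots,1$}{
  $S_j\gets\sum_{a\in A_j}\bm z[ja]$\;
  $\bm z[p_j]\gets\bm z[p_j]\,S_j$\;
}
$\bm x[\varnothing]\gets1$\;
\For(\tcp*[f]{second pass}){$j=1,\dots,n$}{
  $\bm x[ja]\gets\bm x[p_j]\,\bm z[ja]/S_j$ for all $a\in A_j$\;
}
\textbf{output} $\bm x$\;
\end{algorithm}

\begin{theorem}[\citealp{FLLK22}, Theorem 5.4]\label{thm:main}
For every player of a perfect-recall EFG, and all losses, predictions, and learning rates, the iterates of Vertex OMWU and KOMWU can be computed exactly in $\cO(|\Sigma|)$ time per iteration. The $|\Sigma|+1$ kernel values that KOMWU uses can be computed within the same bound.
\end{theorem}
\begin{proof}
Write $\bm b=\bm b^{(t)}$ and $\bm\mu=\bm\mu(\bm b)$. The first pass of Algorithm~\ref{alg:main} applies Lemma~\ref{lem:delete} to $j=n,\dots,1$, with $\bm z$ holding the current weights. It never changes $\bm z[ja]$ after $j$ is deleted. By the first claim of the lemma, each sequence has its original mass for as long as it is present. The second claim, applied when $j$ is deleted, therefore gives
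\begin{equation}\label{eq:rec}
S_j\,\bm\mu[ja]=\bm z[ja]\,\bm\mu[p_j].
\end{equation}
At the end a single strategy remains, of weight $\bm z[\varnothing]$, so
\begin{equation}\label{eq:total}
\bm z[\varnothing]=\bm\mu[\varnothing]=Z(\bm b).
\end{equation}
Since $\bm b$ is positive, so are $Z(\bm b)$ and all $S_j$. The second pass solves the recurrence \eqref{eq:rec} from the initial value $1=\bm\mu[\varnothing]/Z(\bm b)$. Hence it returns $\bm x=\bm\mu/Z(\bm b)$, which is the required iterate by Proposition~\ref{prop:mass}. The kernel values are $K(\bm b,\bm1)=\bm z[\varnothing]$ and $K(\bm b,\bar{\bm e}_\sigma)=\bm z[\varnothing](1-\bm x[\sigma])$. Each pass spends $\cO(|A_j|)$ time at $j$, and $\sum_j|A_j|=|\Sigma|-1$.
\end{proof}

\subsection{Regret Bounds and Convergence}

Other choices of $\bm b$ give the remaining facts about EFGs used by \citet{FLLK22}. Let $A:=\max_j|A_j|$ and $\|Q\|_1:=\max_{\bm q\in Q}\|\bm q\|_1$. The two results below are proved in Appendix~\ref{app:proofs}.

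\begin{corollary}\label{cor:extras}
\begin{enumerate}
\item For all $\bm x,\bm y\in\R^\Sigma$, the kernel $K(\bm x,\bm y)$ can be evaluated in $\cO(|\Sigma|)$ time.
\item $|\Pi|\le A^{\|Q\|_1}$.
\item $\Pi$ is the set of vertices of $Q$.
\end{enumerate}
\end{corollary}

Now consider an $m$-player EFG with multilinear payoffs $U_i:Q_1\times\dots\times Q_m\to[0,1]$. Let $L_i$ be the value of $\|Q\|_1\log A$ for player $i$. We assume that every player has at least two pure strategies, since otherwise that player has nothing to learn.

\begin{theorem}[\citealp{FLLK22}, Theorem 5.5]\label{thm:regret}
In the canonical setup, Algorithm~\ref{alg:main} has the following guarantees.
\begin{enumerate}
\item A player $i$ who runs it with $\eta=\sqrt{8L_i/T}$ has $R_i^T=\cO(\sqrt{L_iT})$.
\item If all players run it with $\eta\le1/(Cm\log^4T)$, then $R_i^T\le L_i/\eta+C'\log T$ for every $i$, with $C,C'$ as in Property~\ref{p:two}.
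\item If all players run it with $\eta\le1/(\sqrt8(m-1))$, then $\sum_iR_i^T=\cO(\frac m\eta\max_iL_i)$.
\item If both players of a two-player zero-sum game run it with a small enough constant $\eta$, then the iterates converge to a Nash equilibrium. If the normal form has a unique equilibrium, they converge at a linear rate for every constant $\eta\le1/8$.
\end{enumerate}
\end{theorem}

For convergence without uniqueness, \citet{FLLK22} cite the adaptive schedule of \citet{Hsieh21}. That work uses a dual-averaging form of OMWU, in which the current learning rate multiplies the whole history. The two passes are correct for every positive $\bm b$, so they also simulate that form once we set $\bm s=\eta^{(t)}\sum_{\tau\le t}\bm w^{(\tau)}$.

\section{Conclusions}

Exponential weights over pure strategies keep their product form when a bottom decision point is summed out. This one fact yields the exact linear-time simulation of OMWU on the normal form of an EFG. It also yields the kernel evaluation and the vertex count, which originally had separate proofs.

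\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Corollary~\ref{cor:extras}]
The first pass performs no division, and Lemma~\ref{lem:delete} allows arbitrary real weights. So \eqref{eq:rec} and \eqref{eq:total} hold when the pass is started from any $\bm b\in\R^\Sigma$. Taking $\bm b=\bm x\odot\bm y$ proves part~1.

Suppose next that $\bm b[\varnothing]=1$ and that $(\bm b[ja])_{a\in A_j}$ is a probability distribution for every $j$. Then each $S_j$ equals $1$ and the first pass changes nothing. Thus
\begin{equation}\label{eq:behavioral}
\sum_{\bm\pi\in\Pi}\bm b^{\bm\pi}=1,
\qquad
\bm\mu[ja]=\bm b[ja]\,\bm\mu[p_j].
\end{equation}

For part~2 we argue as in Kraft's inequality. Take $\bm b[ja]=1/|A_j|$. Every term of the sum in \eqref{eq:behavioral} is at least $A^{-\|Q\|_1}$, so there are at most $A^{\|Q\|_1}$ terms.

Part~3 is classical \citep{Kuhn53,vS96}, and it also follows from \eqref{eq:behavioral}. Given $\bm q\in Q$, take $\bm b[ja]=\bm q[ja]/\bm q[p_j]$ if $\bm q[p_j]>0$, and $\bm b[ja]=1/|A_j|$ otherwise. In both cases $\bm q[ja]=\bm b[ja]\,\bm q[p_j]$. So $\bm q$ and $\bm\mu$ satisfy the same recurrence with the same initial value, and $\bm q=\bm\mu=\sum_{\bm\pi}\bm b^{\bm\pi}\bm\pi$ is a convex combination of $\Pi$. Hence $Q$ is the convex hull of $\Pi$. Each element of $\Pi$ is extreme in $[0,1]^\Sigma$, and therefore in $Q$.
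\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Consider the NFG with action sets $\Pi_i$ and payoffs $U_i$. Let $\bm\lambda_1,\dots,\bm\lambda_m$ be mixed strategies in it, with means $\bm x_1,\dots,\bm x_m$. By multilinearity, the loss of the action $\bm\pi\in\Pi_i$ is $\langle\bm\ell_i,\bm\pi\rangle$, where $\bm\ell_i=-\nabla_{\bm x_i}U_i(\bm x_1,\dots,\bm x_m)$ is the loss in the EFG. The same relation then holds for the predictions. So OMWU in this NFG performs the update \eqref{eq:omwu}. By Theorem~\ref{thm:main} and induction on $t$, the outputs of Algorithm~\ref{alg:main} are the means of its iterates, and the regrets in the two games are equal.

Corollary~\ref{cor:extras} gives $\log N_i=\log|\Pi_i|\le L_i$. Parts 1--3 now follow from Properties~\ref{p:one}--\ref{p:three}.

For part~4, recall that $Q_i$ is the convex hull of $\Pi_i$. The means $\bm x_i^*$ of an equilibrium $(\bm\lambda_1^*,\bm\lambda_2^*)$ of the NFG therefore form an equilibrium of the EFG. By Pinsker's inequality,
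\[
\|\bm x_i^{(t)}-\bm x_i^*\|_\infty\le\|\bm\lambda_i^{(t)}-\bm\lambda_i^*\|_1\le\sqrt{2D_{\mathrm{KL}}(\bm\lambda_i^*\,\|\,\bm\lambda_i^{(t)})}.
\]
Both claims follow from Property~\ref{p:four}.
\end{proof}

\end{document}
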